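# Z-Decomposition of Channels and Polynomial-Time Channel Simulation with Optimal Redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact simulation of $n$ copies of a nonsingular channel costs at least $(1/2-o(1))\log n$ bits beyond the mutual information, and the known general schemes that meet this bound run in exponential time. We give a polynomial-time scheme with redundancy $\frac12\log n+O(1)$ for finite-input channels that are equivalent to a mixture of generalized Z-channels, under a second-moment condition. The class contains all Z-channels and finite-input channels with exponential noise. It also contains every binary-input symmetric-output channel whose output is noiseless with probability at least $1/2$. For binary inputs we characterize the class by one inequality, which the binary symmetric and Gaussian channels do not satisfy. The scheme passes the whole block through $n$ weak copies of the channel. One integer then lets the decoder estimate the likelihood ratio of every partial output, so that a tree code can be kept near criticality and searched efficiently.

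## I. Introduction

An *exact simulation* of $n$ copies of a channel $P_{Y|X}$ is a protocol with common randomness. An encoder observes $\mathbf X=(X_1,\dots,X_n)$ and sends a prefix-free description $M$. A decoder then produces $\mathbf Y$, distributed exactly as if $\mathbf X$ had passed through the channel [2]. For i.i.d. inputs, we call $\mathbb E|M|-nI(X;Y)$ the *redundancy*, measured in bits per block. Its optimal value is $(1/2+o(1))\log n$ for nonsingular channels [5]–[7]. The general schemes that attain this value examine exponentially many candidate outputs.

Structured schemes are faster but pay more redundancy. Zhao and Li [1] write a binary-input symmetric-output channel (BISOC) as a mixture of binary symmetric channels (BSCs) with finitely many crossover probabilities, and simulate each component with a linear code. They obtain redundancy $O(n^{1/3}\log^{2/3}n)$, with a running time that depends on the underlying BSC simulator.

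This paper asks whether the optimal redundancy is compatible with polynomial time. We show that it is for a large class of channels, by decomposing into a different building block. A *generalized Z-channel* announces, independently and at prescribed rates, true statements of the form "$X\in B$". Suppose $P_{Y|X}$ is equivalent to a mixture of such channels whose rates have a finite second moment. We construct an exact simulation that runs in expected polynomial time and satisfies

$$\mathbb E|M|\le nI(X;Y)+\tfrac12\log n+O(1).\tag{1}$$

A finite-input channel with output densities $f_x$ has such a decomposition whenever

$$\gamma:=\int_{\mathcal S}\max_x f_x(y)\,\mu(dy)\le 1,\tag{2}$$

where $\mathcal S$ is the set of outputs that do not determine the input. For binary inputs, (2) is also necessary. For a BISOC whose components have random crossover probability $A$, it reads

$$\mathbb P(A=0)\ \ge\ \mathbb E\big[(1-2A)\mathbf 1\{A>0\}\big].\tag{3}$$

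For these BISOCs, (1) lowers the redundancy in [1] to the optimal leading term, and does so in polynomial time. The other components are unrestricted apart from the moment condition. They may include a continuum of crossover probabilities, and none is quantized. To our knowledge, logarithmic redundancy in polynomial time was not known even for the Z-channel with a general parameter.

The idea is easiest to see for the Z-channel that announces an input $1$ with probability $1-e^{-\lambda}$ and is otherwise silent. A tree code can be searched efficiently if it branches at the pace at which the likelihood ratio of the partial output grows, but the decoder must know that pace. If the coordinates are generated one by one, the likelihood ratio after $t$ coordinates contains the factor $\exp(-\lambda\sum_{i\le t}x_i)$. Its exponent is unknown to the decoder and fluctuates on the scale $\sqrt n$. We instead make $n$ passes over the entire block, each with rate $\lambda/n$. After $t$ passes the unknown factor is $\exp(-(t\lambda/n)\sum_{i\le n}x_i)$. A single integer, costing $\frac12\log n+O(1)$ bits, determines it for every $t$.

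We do not settle the problem for all channels. The BSC and the binary-input Gaussian (BI-AWGN) channel violate (2), and Proposition 6 shows that no lossless decomposition of the kind used here can reach them.

### A. Related Work

*1) Channel simulation.* Greedy rejection sampling [3] and the Poisson functional representation [4] have logarithmic redundancy for general channels. Sriramu and Wagner [5] obtained the coefficient $1/2$. Sending a quantized likelihood statistic before sampling, as we do, follows their approach. The matching converse is in [5], [6], and [7] determines the one-shot cost within a constant.

PolarSim [8], the polar-code version of the rejection-sampled syndrome encoder [9], and the permuted scheme [10] run in polynomial time, but their guarantees concern only the first-order rate. Finite-length bounds for polar source codes leave a power of $n$ [11]. Efficient schemes with very small overhead exist in special cases. These include dithered quantization [12] and problems that reduce to linear equations, such as erasure quantization [13] and membership filters with false-positive probability $1/q$ for a field size $q$ [14].

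*2) Decompositions.* The representation of a BISOC as a mixture of BSCs appears in [15], and its finite version is the subject of [1]. Generalized Z-channels are Poisson experiments in the sense of Le Cam [16], and the property we use is their infinite divisibility.

*3) Tree codes.* Tree codes for lossy compression go back to Jelinek [17]. The closest algorithm to ours is Consensus, by Lehmann, Sanders, Walzer and Ziegler [18]. It searches a near-critical tree for a sequence of successful seeds, with overhead $\varepsilon n+O(\log(1/\varepsilon))$ bits and slowdown $O(1/\varepsilon)$. It needs the decoder to know the success probability of each stage, which corresponds to a singular channel. In channel coding, concurrent codes [19] hash message prefixes to positions anywhere in the block and decode by tree search, which resembles our passes. Our sampler also borrows particle splitting [20] and size-biased trees [21].

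### B. Organization

Section II fixes the notation and the models. Section III develops the Z-decomposition and determines when it is lossless for binary inputs. Section IV describes the simulation scheme and states the main theorem. Section V applies it to lossy compression, and Section VI discusses what remains open. Proofs are collected in the appendices.

## II. Preliminaries

### A. Notation

Logarithms written $\log$ are to base $2$, and $[a:b]:=\{a,\dots,b\}$. The input alphabet $\mathcal X$ is finite and $P_X(x)>0$ for all $x$. The output space is standard Borel, and $f_x$ is the density of $P_{Y|X=x}$ with respect to a common measure $\mu$. Constants in $O(\cdot)$ may depend on the channel, its decomposition and $P_X$, but not on $n$.

Running time counts arithmetic operations, comparisons and evaluations of $\exp$ and $\log$ on real numbers. Drawing a uniform random number, and sampling or evaluating the single-letter objects that specify the channel, each count as one operation. We only round numbers of polynomial expected size, which can be done by comparisons.

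### B. Channel Models

A channel is *singular* if, for almost every $y$, the nonzero values of $f_x(y)$ all coincide. For a nonsingular channel whose information density has finite variance, every exact simulation satisfies [5]–[7]

$$\mathbb E|M|\ge nI(X;Y)+(1/2-o(1))\log n.\tag{4}$$

The variance condition always holds when $\mathcal X$ is finite.

A BISOC has input $X\in\{\pm1\}$, and $Y$ given $X=1$ has the same law as $-Y$ given $X=-1$. Conditional on $|Y|$, it is a BSC with some crossover probability $A\in[0,1/2]$ [15].

**Definition 1.** A *generalized Z-channel* is specified by a partition of $\mathcal X$ into *cells* and by *rates* $\lambda(B)\in[0,\infty)$ for $B\subseteq\mathcal X$. On input $x$, each set $B\ni x$ is *announced* independently with probability $1-e^{-\lambda(B)}$. The output $V$ is the intersection of the cell of $x$ with all announced sets.

We write $m(x):=\sum_{B\ni x}\lambda(B)$ and $\Lambda:=\sum_B\lambda(B)$. On input $x$, the announced family equals a given family $\mathcal F$ of sets containing $x$ with probability $e^{-m(x)}\prod_{B\in\mathcal F}(e^{\lambda(B)}-1)$. Every family that produces the output $C$ consists of supersets of $C$. Hence

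$$\mathbb P(V=C\mid X=x)=e^{-m(x)}\,g(C)\,\mathbf 1\{x\in C\},\tag{5}$$

where $g$ does not depend on $x$. The ordinary Z-channel has two inputs, one cell, and a positive rate on one singleton.

## III. Z-Decomposition

**Definition 2.** A *Z-decomposition* of $P_{Y|X}$ consists of

1. a random variable $W$ independent of $X$;
2. a generalized Z-channel $P_{V|X,W=w}$ for each $w$, with parameters $\lambda_w,m_w,\Lambda_w$;
3. a kernel $P_{Y|V,W}$ such that the cascade $X\to(W,V)\to Y$ is $P_{Y|X}$.

It is *lossless* if $I(X;V\mid W)=I(X;Y)$, and *regular* if $\mathbb E[\Lambda_W^2]<\infty$.

**Example 1.** Fix $\alpha\in(0,1/2)$ and let $W$ be uniform on $\{\pm1\}$. If $X\ne W$, announce $X$ with probability $1-\alpha/(1-\alpha)$. If nothing is announced, output $W$, marked as noisy. A noisy output equals $X$ with probability $1/2$ and equals $-X$ with probability $\alpha/(2(1-\alpha))$. The result is the BISOC that acts as $\mathrm{BSC}(\alpha)$ with probability $1/(2(1-\alpha))$ and is noiseless otherwise.

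This construction extends to arbitrary outputs. Let $\mathcal S$ be the set of $y$ for which $f_x(y)>0$ for at least two $x$, and define $\gamma$ by (2). Let $\Delta(y)$ be the largest value of $\ln(f_x(y)/f_{x'}(y))$ over inputs with $f_x(y)f_{x'}(y)>0$.

**Theorem 3 (Canonical Z-Decomposition).** *If $\gamma\le1$, then $P_{Y|X}$ has a lossless Z-decomposition. It is regular if $\mathbb E[\Delta(Y)^2]<\infty$, and in particular if the output alphabet is finite.*

**Corollary 4.** *The condition $\gamma\le1$ holds in each of the following cases.*

1. *The channel is a BISOC satisfying (3), for instance one with $\mathbb P(A=0)\ge1/2$. Here the moment condition is $\mathbb E[(\ln A)^2\mathbf 1\{A>0\}]<\infty$.*
2. *With probability at least $1-1/|\mathcal X|$ the channel outputs $X$, marked as noiseless, and otherwise it applies an arbitrary channel.*

**Example 2.** Let $Y=X+N$, where $X\in\{\pm1\}$ and $N$ has the triangular density on $[-a,a]$. Then $\gamma=2\,\mathbb P(-1<N<a-2)$, which equals $1+2/a-5/a^2$ for $a\ge2$. Theorem 3 gives a regular lossless decomposition for all $a\le5/2$. For $1<a\le 5/2$, this BISOC has a continuum of crossover probabilities.

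A second family needs no noiseless outputs for most inputs.

**Proposition 5.** *Let $\mathcal X=[1:q]$, let $\mathcal Y_1\subseteq\dots\subseteq\mathcal Y_q$, and let $\nu$ be a measure with $0<\nu(\mathcal Y_1)\le\nu(\mathcal Y_q)<\infty$. The channel $P_{Y|X=x}=\nu(\,\cdot\mid\mathcal Y_x)$ has a regular lossless Z-decomposition.*

This covers additive exponential noise on any finite input set, by taking $\nu(dy)=e^{-y}dy$ and $\mathcal Y_x=[x,\infty)$ and ordering the inputs decreasingly. It also covers geometric noise on integer inputs, and $Y\sim\mathrm{Unif}([0,X])$ for positive inputs.

For binary inputs, (2) cannot be weakened, even by using several adaptive steps that act on whole blocks. Call a channel *flat* if, for any two inputs, the ratio of their densities is constant on the set where both are positive. Generalized Z-channels are flat by (5). So are singular channels, draws of common randomness, and channels that output a uniform element of an input-dependent set, such as an affine subspace.

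**Proposition 6.** *Let $|\mathcal X|=2$ and $\gamma>1$. For no $n$ and $r$ do there exist $U_1,\dots,U_r$ with all of the following properties:*

1. *each channel $\mathbf X\to U_j$ is flat given $U^{j-1}$;*
2. *$\mathbf X\to U^r\to\mathbf Y$ is a Markov chain;*
3. *$I(\mathbf X;U^r)=I(\mathbf X;\mathbf Y)$.*

*In particular, a binary-input channel has a lossless Z-decomposition if and only if $\gamma\le1$.*

## IV. Channel Simulation

The scheme combines a tree sampler with a division of the Z-channels into passes. We describe the sampler first.

Let $P\ll Q$ be distributions of a sequence $v^n=(v_1,\dots,v_n)$ of symbols from a finite set, and suppose $v_n$ can be written with $Kn$ bits. Both parties know $Q$, and only the encoder knows $P$. Put $L_t:=P(v^t)/Q(v^t)$, with $L_0=1$. Assume both parties know positive functions $G_t=G_t(v^t)$ such that

$$L_t\le G_t\le eL_t\qquad\text{whenever }L_t>0.\tag{6}$$

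For $t\in[0:n-1]$, define

$$h_t:=(n-t)^2,\qquad k_t:=\max_{s\le t}\,\lceil\log(h_sG_s)\rceil .$$

The factor $h_t$ keeps the branching ahead of the likelihood ratio. It shrinks to $1$ at the end, so this margin costs only a constant.

A *tree* is an array $\xi=(\xi_{t,j})_{t\in[1:n],\,j\ge0}$ of i.i.d. $\mathrm{Unif}([0,1))$ variables. It maps a bit string $\omega$ to a path as follows. Given $v^{t-1}$, read $\omega$ up to position $k_{t-1}$, compute

$$u_t:=\Big(\xi_{t,0}+\sum_{j=1}^{k_{t-1}}\omega_j\xi_{t,j}\Big)\bmod 1,\tag{7}$$

and let $v_t$ be the $u_t$-quantile of $Q(\cdot\mid v^{t-1})$.

A *node* at time $t\in[0:n-1]$ is a string $\omega^{k_t}$, and it is *live* if $L_t>0$. Nodes at time $n-1$ are *leaves*. They form a prefix-free set, and each determines a complete path. The *weight* of a leaf is $2^{-k_{n-1}}L_n$, and $\Phi$ denotes the total weight, which can be computed by visiting only live nodes.

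A tree is *bad* if $\Phi>n$ or it has more than $6n^6$ live nodes. Otherwise its *class* is $\lceil\log\max\{\Phi,1\}\rceil$. The common randomness supplies i.i.d. trees, and the encoder proceeds as follows.

1. It privately draws a path from $P$ and a tree in which that path is planted (see Appendix D).
2. If the planted tree is bad, it sends $0$, followed by the last symbol of the path in $Kn$ bits.
3. Otherwise, let $c$ be the class of the planted tree. The encoder scans the shared trees, accepting each tree of class $c$ with probability $\Phi/2^c$. In the first accepted tree it picks a leaf with probability proportional to its weight. It sends $1$, the index of the tree in the Elias gamma code, and the leaf.

In either case the decoder obtains a symbol $v_n$.

We now apply the sampler to a Z-decomposition. Let $W_1,\dots,W_n$ be i.i.d. copies of $W$, and let $V_{i,0}$ be the cell of $X_i$ under $W_i$. In *pass* $t\in[1:n]$, each set $B\ni X_i$ is announced at coordinate $i$ with probability $1-e^{-\lambda_{W_i}(B)/n}$, independently of everything else. Let $V_{i,t}$ be the intersection of $V_{i,t-1}$ with the announced sets. Over all passes, $B$ is announced with probability $1-e^{-\lambda_{W_i}(B)}$, so $V_{i,n}$ is an output of $P_{V|X,W}$.

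The symbol $v_t$ of the sampler is the vector $(V_{1,t},\dots,V_{n,t})$, so $K=|\mathcal X|$. Write $S_i:=(W_i,V_{i,0})$. Let $P$ be the law of the passes given $(\mathbf X,\mathbf S)$, and let $Q$ be their law given $\mathbf S$. Define

$$T:=\sum_{i=1}^n m_{W_i}(X_i),\qquad \zeta_{i,t}:=\sum_{x\in V_{i,t}}P_X(x)e^{-t\,m_{W_i}(x)/n},$$

$$G_t:=e^{-t\lfloor T\rfloor/n}\prod_{i=1}^n\frac{\zeta_{i,0}}{\zeta_{i,t}}.\tag{8}$$

Given $\mathbf S$, the function $G_t$ depends on the input only through $\lfloor T\rfloor$.

---

**Algorithm 1: Simulator based on a Z-decomposition**

**Procedure** `Encode`, with input $\mathbf X$

1. Draw $W_1,\dots,W_n$ from the common randomness.
2. Send $(V_{i,0})_{i\le n}$ with an arithmetic code for its law given $\mathbf W$.
3. Send $\lfloor T\rfloor-\lfloor\mathbb E[T\mid\mathbf S]\rfloor$ with a Rice code.
4. Run the tree encoder for $P$, $Q$ and (8).

**Procedure** `Decode`, with input $M$

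1. Draw $W_1,\dots,W_n$, and read $(V_{i,0})_{i\le n}$ and $\lfloor T\rfloor$.
2. Run the tree decoder to obtain $(V_{i,n})_{i\le n}$.
3. Output $Y_i\sim P_{Y|V,W}(\cdot\mid V_{i,n},W_i)$, independently for $i\in[1:n]$.

If $V=V_0$ almost surely, where $V_0$ is the cell of $X$, then $T$ and the tree sampler are omitted.

---

### A. Theoretical Analysis

The cost of the tree sampler is controlled by two quantities:

$$\kappa_1:=1+\sum_{t=1}^n\frac{\mathbb E_P[L_t/L_{t-1}]}{h_{t-1}},\qquad \kappa_2:=\sum_{t=0}^{n-1}h_t\,\mathbb E_P[L_t/L_n].$$

**Lemma 7.** *Under (6), the decoded symbol has the law of $v_n$ under $P$. The description is prefix-free, and its expected length is at most*

$$D(P\|Q)+\log\kappa_2+4\log(1+\kappa_1)+K(1+\kappa_1)+15.\tag{9}$$

*The encoder visits $O(n^6)$ nodes in expectation, each a string of length $O(n\log n)$.*

For the passes defined above, both $\kappa_1$ and $\kappa_2$ have bounded expectation. This gives our main result.

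**Theorem 8.** *Consider a regular Z-decomposition of $P_{Y|X}$, and let $\sigma^2:=\mathbb E[\mathrm{Var}(m_W(X)\mid W,V_0)]$. For every input $\mathbf x$, Algorithm 1 outputs $\mathbf Y\sim\prod_iP_{Y|X}(\cdot\mid x_i)$ using $O(n^7\log n)$ operations in expectation. For $\mathbf X\sim P_X^n$,*

$$\mathbb E|M|\le nI(X;V\mid W)+\log(1+\sigma\sqrt n)+O(1).\tag{10}$$

**Corollary 9.** *If $P_{Y|X}$ has a regular lossless Z-decomposition, it can be simulated exactly in expected polynomial time with redundancy at most $\frac12\log n+O(1)$. If the channel is nonsingular, no scheme of any complexity has a smaller coefficient of $\log n$. If it is singular, the redundancy of Algorithm 1 is $O(1)$.*

## V. Application to Lossy Compression

Let $\mathcal X\subset\mathbb R$, and require the reconstruction $y\in\mathcal X$ never to exceed the source symbol, with distortion $x-y$. Let $R(D)$ be the minimum of $I(X;Y)$ subject to $Y\le X$ and $\mathbb E[X-Y]\le D$. For a binary source, after complementing, this is the problem of describing a random set with no false negatives and a prescribed rate of false positives.

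**Corollary 10.** *For every $D>0$ there is a variable-length code with common randomness that runs in expected polynomial time and satisfies $Y_i\le X_i$ for all $i$, together with*

$$\frac1n\sum_{i=1}^n\mathbb E[X_i-Y_i]\le D,\qquad \mathbb E|M|\le nR(D)+\tfrac12\log n+O(1).$$

## VI. Concluding Remarks

For channels with a regular lossless Z-decomposition, the optimal leading term of the redundancy does not require exponential search. The exponent in our running time is crude, and we have not implemented the scheme.

Corollary 4 shows that a BSC or BI-AWGN channel can be simulated optimally on a random half of the coordinates, provided the other half is delivered noiselessly. The noiseless set has exactly the required i.i.d. law, but it emerges from the encoder's search and cannot be prescribed in advance. Whether the BSC alone admits logarithmic redundancy in polynomial time remains open. Proposition 6 excludes lossless decompositions into flat steps, but it is not a computational lower bound.

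## Appendix A: Proof of Theorem 3 and Corollary 4

Put $\bar f:=\max_xf_x$. Let $W$ have density $\bar f$ on $\mathcal S$, and let it equal an extra symbol $*$ with the remaining probability $1-\gamma$.

For $W=*$, all cells are singletons and all rates are zero. For $W=y\in\mathcal S$, the set $C_y:=\{x:f_x(y)>0\}$ is one cell and the other cells are singletons. In this case we set
$$\lambda_y(\{x\}):=\ln\frac{\bar f(y)}{f_x(y)}\qquad\text{for }x\in C_y,$$
and all other rates are zero. Given $X=x$ and $W=y$, the output is $V=C_y$ with probability $f_x(y)/\bar f(y)$, and $V=\{x\}$ otherwise.

If $|V|\ge2$, output $Y=W$. If $V=\{x\}$, output a sample from $P_{Y|X=x}$ conditioned on $\mathcal S^c$. On input $x$, the first case produces the density $f_x$ on $\mathcal S$. The second case therefore has probability $P_{Y|X}(\mathcal S^c\mid x)$ and produces the density $f_x$ on $\mathcal S^c$. Thus the cascade is $P_{Y|X}$.

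If $Y\in\mathcal S$, then $(W,V)=(Y,C_Y)$. If $Y\notin\mathcal S$, then $Y$ determines $X$. Hence $I(X;W,V\mid Y)=0$. Since $X\to(W,V)\to Y$ is a Markov chain and $W$ is independent of $X$, it follows that $I(X;V\mid W)=I(X;Y)$.

Finally, $\Lambda_y\le|\mathcal X|\Delta(y)$, and $\bar f$ is at most the density of $Y$ divided by $\min_xP_X(x)$. This proves regularity under the stated condition.

For Corollary 4, a component $\mathrm{BSC}(\alpha)$ contributes $2(1-\alpha)$ to $\gamma$ if $\alpha>0$, and contributes $0$ if $\alpha=0$. Thus a BISOC has
$$\gamma=\mathbb P(A>0)+\mathbb E[(1-2A)\mathbf 1\{A>0\}],$$
and $\gamma\le1$ is equivalent to (3). Also, $\Delta=\ln((1-A)/A)$ when $A>0$, and $\Delta=0$ when $A=0$. In the second case, the ambiguous outputs come from a component of weight at most $1/|\mathcal X|$. Every channel satisfies $\int\max_xf_x\,d\mu\le|\mathcal X|$, so $\gamma\le1$. ∎

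## Appendix B: Proof of Proposition 5

Write $\nu_j:=\nu(\mathcal Y_j)$, with $\mathcal Y_0:=\emptyset$. Take $W$ constant and use a single cell. Set $\lambda([j:q]):=\ln(\nu_j/\nu_{j-1})$ for $j\in[2:q]$, and set the other rates to zero. For $j\le x$,
$$\mathbb P(V=[j:q]\mid X=x)=\Big(1-\frac{\nu_{j-1}}{\nu_j}\Big)\prod_{i=j+1}^x\frac{\nu_{i-1}}{\nu_i}=\frac{\nu_j-\nu_{j-1}}{\nu_x}.$$
Given $V=[j:q]$, draw $Y$ from $\nu(\cdot\mid\mathcal Y_j\setminus\mathcal Y_{j-1})$. The cascade is $\nu(\cdot\mid\mathcal Y_x)$. The decomposition is lossless because $V$ is a function of $Y$, and regular because the rates are finite constants. ∎

## Appendix C: Proof of Proposition 6

Fix inputs $\mathbf x,\mathbf x'$ that differ in exactly one coordinate. For an output $U$ with densities $f,f'$ under these inputs, define
$$\Gamma(U):=\int_{\{ff'>0\}}\max\{f,f'\}.$$
The common coordinates integrate out, so $\Gamma(\mathbf Y)=\gamma$.

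A flat channel has $\Gamma\le1$, because the same density is the larger one throughout $\{ff'>0\}$. For a sequence of flat steps with conditional densities $f_j,f_j'$, we have
$$\max\Big\{\prod_jf_j,\prod_jf'_j\Big\}\le\prod_j\max\{f_j,f'_j\}.$$
Integrating out $U_r,\dots,U_1$ in turn gives $\Gamma(U^r)\le1$.

On the other hand, $\Gamma(U)=\mathbb E[\max\{\rho,\rho'\}\mathbf 1\{\rho\rho'>0\}]$, where $\rho:=\mathbb P(\mathbf X=\mathbf x\mid U)/\mathbb P(\mathbf X=\mathbf x)$ and $\rho'$ is defined likewise. Properties 2 and 3 imply that the posteriors of $\mathbf X$ given $U^r$ and given $\mathbf Y$ agree almost surely. Hence $\gamma=\Gamma(\mathbf Y)=\Gamma(U^r)\le1$, a contradiction.

A lossless Z-decomposition is the case $n=1$ with $(U_1,U_2)=(W,V)$. Together with Theorem 3, this proves the last assertion. ∎

## Appendix D: Proof of Lemma 7

By (6), every path with $L_t>0$ satisfies, for $t\le n-1$,

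$$h_tL_t\le2^{k_t}\le2e\sum_{s\le t}h_sL_s.\tag{11}$$

Also $k_t\ge k_0\ge0$.

**Planted trees.** Let $\mathbb P$ be the law under which the tree $\xi$ and an infinite uniform bit string $\omega$ are independent. The offsets $\xi_{t,0}$ in (7) make $u_1,\dots,u_n$ i.i.d. uniform and independent of $\omega$ and $(\xi_{t,j})_{j\ge1}$. The path is a function of $u^n$ and has law $Q$. Moreover, $\Phi=\mathbb E[L_n\mid\xi]$.

Define the *planted law* $\hat{\mathbb P}$ by $d\hat{\mathbb P}/d\mathbb P=L_n$. Under $\hat{\mathbb P}$:

- the path has law $P$;
- the tree has density $\Phi$ with respect to its original law;
- given the tree, the leaf selected by $\omega$ has probability proportional to its weight.

To sample from $\hat{\mathbb P}$, draw $v^n\sim P$, and draw each $u_t$ uniformly from the quantile interval of $v_t$ under $Q(\cdot\mid v^{t-1})$. Then draw $\omega$ and $(\xi_{t,j})_{j\ge1}$ uniformly, and solve (7) for the offsets. This is the encoder's first step.

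**Exactness.** Being bad, or having class $c$, is a property of the tree alone. Let $p_c:=\hat{\mathbb P}(\text{class }c)$. A tree of class $c$ has $\Phi\le2^c$, so the acceptance rule is well defined. Each shared tree is accepted with probability
$$2^{-c}\,\mathbb E[\Phi\mathbf 1\{\text{class }c\}]=2^{-c}p_c .$$
The accepted tree and the chosen leaf have law $\hat{\mathbb P}(\cdot\mid\text{class }c)$. Thus the third step replaces the private pair of tree and leaf by a shared pair with the same conditional law. In the bad case the private path is kept. The resulting path therefore has law $P$.

The description is prefix-free because the decoder can compute each $k_t$ from the bits already read.

**Second moment.** Let $\omega'$ be an independent copy of $\omega$, with likelihood ratios $L'_t$ in the same tree. Then $\mathbb E\Phi^2=\mathbb E[L_nL_n']$. Let $\tau$ be the first $t\in[0:n-1]$ at which $\omega$ and $\omega'$ differ within their first $k_t$ bits, and put $\tau=n$ if there is no such $t$. The two paths agree through time $\tau$.

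Condition on $\omega,\omega'$ and on the rows of $\xi$ up to time $\tau$. If $\tau<n$, the strings differ at some position $j\le k_\tau$. For each $s>\tau$, both $u_s$ and $u'_s$ contain $\xi_{s,0}$, and exactly one contains $\xi_{s,j}$. They are therefore independent and uniform given the earlier rows. So the two continuations are independent $Q$-paths, and $\mathbb E\Phi^2=\mathbb E L_\tau^2$.

For $t\ge1$, the event $\tau=t$ requires $\omega'$ to agree with $\omega$ in the first $k_{t-1}$ bits. Given $(\xi,\omega)$, this has probability $2^{-k_{t-1}}$. By (11),

$$\mathbb E\Phi^2\le1+\sum_{t=1}^n\mathbb E_Q[L_t^2\,2^{-k_{t-1}}]=1+\sum_{t=1}^n\mathbb E_P[L_t\,2^{-k_{t-1}}]\le\kappa_1.\tag{12}$$

**Number of live nodes.** Under $\mathbb P$, the expected number of live nodes at time $t$ is
$$\mathbb E_Q[2^{k_t}\mathbf 1\{L_t>0\}]=\mathbb E_P[2^{k_t}/L_t].$$
For $s\le t$ we have $\mathbb E_P[L_s/L_t]=\mathbb E_Q[L_s\mathbf 1\{L_t>0\}]\le1$. By (11), the expected number at time $t$ is thus at most $2e\sum_sh_s\le6n^3$, and the expected total is at most $6n^4$. Markov's inequality and (12) give

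$$\hat{\mathbb P}(\text{bad})\le\mathbb E[\Phi\mathbf 1\{\Phi>n\}]+n\,\mathbb P(\text{more than }6n^6\text{ live nodes})\le\frac{\kappa_1+1}{n}.\tag{13}$$

**Description length.** The flag costs one bit. By (13), the bad case contributes at most $K(1+\kappa_1)$ bits. By (11) and Jensen's inequality, the leaf contributes at most
$$\mathbb E_P[k_{n-1}]\le\log(2e)+\mathbb E_P\log L_n+\mathbb E_P\log\sum_{t<n}h_t\frac{L_t}{L_n}\le\log(2e)+D(P\|Q)+\log\kappa_2 .$$

Given class $c$, the index $J$ of the accepted tree has mean $2^c/p_c$, and its codeword has length at most $2\log J+1$. Its contribution is therefore at most
$$1+2\sum_cp_c\log\frac{2^c}{p_c}=1+4\sum_cc\,p_c+2\sum_cp_c\log\frac{2^{-c}}{p_c}.$$
The last sum is at most $\log e\sum_c2^{-c}\le2\log e$. Since $c\le1+\log(1+\Phi)$ and $\hat{\mathbb E}\Phi=\mathbb E\Phi^2\le\kappa_1$, we also have $\sum_cc\,p_c\le1+\log(1+\kappa_1)$. The additive constants total $6+4\log e+\log(2e)<15$, which proves (9).

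**Work.** The exploration of a tree is abandoned as soon as it would create more than $6n^6$ live nodes. Every visited node is thus reached through splits of at most $\log(6n^6)$ bits each, and has length $O(n\log n)$. Only the corresponding entries of $\xi$ and $\omega$ need to be generated.

The planted tree costs at most $6n^6$ visits. The expected number of shared trees examined is $\sum_{c:p_c>0}2^c\le4n$. By Wald's identity, they cost at most $24n^5$ visits in expectation. ∎

## Appendix E: Proof of Theorem 8 and Corollary 9

**The likelihood ratio.** By the argument for (5), one pass moves a coordinate from $C$ to $C'$ with probability
$$e^{-m_w(x)/n}\,g_w(C,C')\,\mathbf 1\{x\in C'\},$$
where $g_w$ does not depend on $x$. The posterior of $X_i$ given $S_i$ and the first $t$ passes is therefore

$$\pi_{i,t}(x)=\frac{P_X(x)e^{-t\,m_{W_i}(x)/n}\,\mathbf 1\{x\in V_{i,t}\}}{\zeta_{i,t}}.\tag{14}$$

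By Bayes' rule,
$$L_t=\prod_i\frac{\pi_{i,t}(X_i)}{\pi_{i,0}(X_i)}=e^{-tT/n}\prod_i\frac{\zeta_{i,0}}{\zeta_{i,t}}\,\mathbf 1\{X_i\in V_{i,t}\}.$$
When $L_t>0$, comparison with (8) gives $G_t/L_t=e^{t(T-\lfloor T\rfloor)/n}\in[1,e]$. So (6) holds, and Lemma 7 gives exactness for every input.

Both $P$ and $Q$ are products over the coordinates. By (14), evaluating $L_t$ and $G_t$, and finding a quantile coordinate by coordinate, takes $O(n)$ operations. Evaluating (7) takes $O(n\log n)$. Lemma 7 then gives the stated running time.

**The first two parts of the description.** The cells cost at most $nH(V_0\mid W)+2=nI(X;V_0\mid W)+2$ bits in expectation.

Let $E:=\lfloor T\rfloor-\lfloor\mathbb E[T\mid\mathbf S]\rfloor$. Regularity gives $\sigma<\infty$, and $\mathbb E|E|\le1+\sigma\sqrt n$. Put $r:=\lceil\log(1+\sigma\sqrt n)\rceil$. The Rice code sends the sign of $E$, the lowest $r$ bits of $|E|$, and $\lfloor|E|/2^r\rfloor$ in unary. Its expected length is at most $r+3\le\log(1+\sigma\sqrt n)+4$.

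**The divergence.** From now on, expectations also average over $(\mathbf X,\mathbf S)$. The posterior (14) at time $n$ depends only on $(W_i,V_{i,n})$. Hence
$$\mathbb E\,D(P\|Q)=\mathbb E\log L_n=nI(X;V\mid W,V_0).$$
Since $V_0$ is a function of $(W,V)$, this term and the cost of the cells sum to at most $nI(X;V\mid W)+2$.

The rest of (9) is concave and increasing in $\kappa_1$ and $\kappa_2$. It therefore suffices to bound $\mathbb E\kappa_1$ and $\mathbb E\kappa_2$ uniformly in $n$. The coordinates are i.i.d., so we work with one coordinate, drop its index, and write $\ell_t:=\pi_t(X)/\pi_0(X)$.

**Bounding $\mathbb E\kappa_1$.** Condition on $S$ and the first $t-1$ passes. Let $p_x(C')$ be the probability of the next set $C'$ on input $x\in V_{t-1}$, and let $\bar p:=\sum_x\pi_{t-1}(x)p_x$. The conditional mean of $\ell_t/\ell_{t-1}$ is
$$\sum_{C'}\frac{\sum_x\pi_{t-1}(x)p_x(C')^2}{\bar p(C')}\le\sum_{C'}\max_xp_x(C')\le1+\frac{|\mathcal X|\Lambda_W}{n}.$$
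For the last step, the term $C'=V_{t-1}$ is at most $1$. Every other term requires an announcement, which has probability at most $\Lambda_W/n$ for each input.

Multiplying over the $n$ coordinates gives $\mathbb E[L_t/L_{t-1}]\le e^{|\mathcal X|\mathbb E\Lambda_W}$. Consequently,
$$\mathbb E\kappa_1\le1+\frac{\pi^2}{6}\,e^{|\mathcal X|\mathbb E\Lambda_W}.$$

**Bounding $\mathbb E\kappa_2$.** We may assume $\mathbb P(V\ne V_0)>0$, since otherwise the sampler is omitted. Then there are inputs $x,x'$ and a set $B$ with $x'\in B$ and $x\notin B$ such that
$$\eta:=P_X(x)P_X(x')\,\mathbb E\Big[\mathbf 1\{x,x'\text{ share a cell under }W\}\,e^{-2\Lambda_W}\big(1-e^{-\lambda_W(B)}\big)\Big]>0.$$

Given $S$ and the first $t$ passes, draw $X'\sim\pi_t$ independently of $X$. Run the remaining passes afresh with input $X'$, and call the final set $V'$. This continuation follows $Q$. Summing over the continuations that have positive probability under the true input gives
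$$\mathbb E[\ell_t/\ell_n]=\mathbb P(X\in V').$$

Fix a value of $W$ under which $x$ and $x'$ share a cell. Then $X\notin V'$ whenever the following four events occur in turn.

1. The input is $X=x$, which has probability $P_X(x)$.
2. Nothing is announced in the first $t$ passes, which has probability at least $e^{-\Lambda_W}$.
3. The redrawn input is $X'=x'$. By (14) and $\zeta_t\le1$, this has probability at least $P_X(x')e^{-\Lambda_W}$.
4. The continuation announces $B$. By concavity, this has probability $1-e^{-\lambda_W(B)(n-t)/n}\ge\frac{n-t}{n}(1-e^{-\lambda_W(B)})$.

Thus $\mathbb E[\ell_t/\ell_n]\le1-\eta(n-t)/n$. Multiplying over the coordinates gives $\mathbb E[L_t/L_n]\le e^{-\eta(n-t)}$, and so
$$\mathbb E\kappa_2\le\sum_{j\ge1}j^2e^{-\eta j}<\infty .$$
This proves (10).

**The corollary.** For a lossless decomposition, (10) gives (1), and (4) is the matching lower bound in the nonsingular case.

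Suppose instead that the channel is singular. Then the posterior of $X$ given $Y$ is proportional to $P_X$ on its support. By losslessness, it equals the posterior given $(W,V)$. For each $w$ and each cell, the event $V=V_0$ has positive probability. On that event, (5) shows that the posterior is proportional to $P_X(x)e^{-m_w(x)}$ on the cell. Hence $m_W$ is almost surely constant on each cell, so $\sigma=0$ and the redundancy is $O(1)$. ∎

## Appendix F: Proof of Corollary 10

The function $R$ is finite, convex and nonincreasing on $[0,\infty)$. At $D>0$ it therefore has a finite subgradient $-s\le0$. A test channel $P^*$ attaining $R(D)$ minimizes $I(X;Y)+s\,\mathbb E[X-Y]$ among channels with $Y\le X$.

Let $q^*$ be its output law, and define
$$\tilde P(y\mid x):=\frac{q^*(y)2^{-s(x-y)}\mathbf 1\{y\le x\}}{z(x)},$$
where $z(x)$ is the normalizing constant. It is positive because $P^*(\cdot\mid x)$ is supported on points $y\le x$ with $q^*(y)>0$.

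The objective at $P^*$ equals $\mathbb E[D(P^*(\cdot\mid X)\|\tilde P(\cdot\mid X))]-\mathbb E\log z(X)$. The objective at $\tilde P$ is at most $-\mathbb E\log z(X)$. Optimality thus forces $P^*=\tilde P$.

This channel has the form in Proposition 5, with $\nu(y)=q^*(y)2^{sy}$ and $\mathcal Y_x=\{y:y\le x\}$. Simulating it by Corollary 9 gives the stated code. ∎
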